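\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\PP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Chat{\widehat{\mathbb{C}}}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the structure theorems\\ for groups with Schottky set boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Ha\"issinsky, Paoluzzi and Walsh that describe a relatively hyperbolic group with Schottky set boundary in terms of its incidence graph. A planar surface with an explicit atlas takes the place of their blow-up of the sphere.
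\end{abstract}

\section{Introduction}

Kleinian groups act on the $2$-sphere with the convergence property isolated by Gehring and Martin \cite{GM}. Martin and Skora \cite{MS} proposed a converse: an orientation preserving convergence group $H$ of $S^2$ should be \emph{covered} by a Kleinian group $K$. This means that there are an isomorphism $\rho:K\to H$ and a continuous map $\phi:\Chat\to S^2$ of degree $1$ with
$$\phi\circ k=\rho(k)\circ\phi\qquad\text{for all }k\in K.$$

Ha\"issinsky, Paoluzzi and Walsh \cite{HPW} took up this question for relatively hyperbolic pairs $(G,\PP)$ whose Bowditch boundary is a \emph{topological Schottky set}. This is a compact set $\cS\subsetneq S^2$ whose complementary components, which we call the \emph{disks}, have the following properties.
\begin{itemize}
\item[(S1)] Each disk is a Jordan domain.
\item[(S2)] The closures of two disks share at most one point, called a \emph{contact point}, and the closures of three disks share none.
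\item[(S3)] For each $\varepsilon>0$, only finitely many disks have diameter above $\varepsilon$.
\end{itemize}
The \emph{incidence graph} $\Gamma$ has a vertex for each disk and an edge for each contact point. We reprove the three structure theorems of \cite{HPW}. In all of them $\cS=\partial(G,\PP)$ is a topological Schottky set. The group $G$ may have torsion and need not act faithfully.

\begin{mainthm}\label{thm:A}
The number of components of $\Gamma$ is $1$, $2$ or infinite. The stabilizer of any component has a finite index subgroup which is the deck group of a regular covering of a closed surface by a planar surface.
\end{mainthm}

\begin{mainthm}\label{thm:B}
If $\Gamma$ is connected, then $G$ has a finite index subgroup $H=F*L_1*\dots*L_k$, where $F$ is free of finite rank (possibly $0$) and each $L_i$ has finite index in a member of $\PP$. The group $H$ acts faithfully on $\cS$, and this action extends to an orientation preserving convergence action on $S^2$ which is covered by a geometrically finite Kleinian group.
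\end{mainthm}

\begin{mainthm}\label{thm:C}
If $\Gamma$ has two components, then a finite index subgroup of $G$ is the fundamental group of a closed surface.
\end{mainthm}

Theorem D of \cite{HPW} is an independent construction of examples, which we do not revisit.

The proofs in \cite{HPW} blow up all rank-one parabolic points to obtain a new geometrically finite action on a new sphere, using theorems of Moore and Claytor. The new limit set is then analyzed through the local connectedness and cut point theorems for Bowditch boundaries \cite{DH}, Bowditch's splitting theorems \cite{Bow}, and the theorem of \cite{MS} on totally disconnected limit sets. Hruska and Walsh \cite{HW} later gave a more general blow-up by inverse limits. Using hierarchies and Thurston's hyperbolization, they deduced a covering theorem for groups that virtually have no $2$-torsion and whose boundary contains no carpet. For groups that are already Kleinian, Schottky limit sets are studied further in \cite{HL}.

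We construct neither a new sphere nor a new boundary. Instead we join the disks by one plane for each contact point $p$, and for this plane we take $S^2\setminus\{p\}$ itself. The result is a planar surface $\Sigma$ on which $G$ acts properly and cocompactly. Theorems \ref{thm:A} and \ref{thm:C} then follow from the Jordan curve theorem and Maskit's uniformization of planar coverings. For Theorem \ref{thm:B} we show that the natural map $\Sigma\to S^2$ has a limit at each end of $\Sigma$. This single fact makes the surface factors parabolic and produces $\phi$. Besides elementary surface topology and Selberg's lemma, the results we quote are stated in Section \ref{sec:background}. No result of \cite{HPW} or \cite{HW} is assumed.

Section \ref{sec:schottky} proves the facts we need about the disks. These are known from \cite{HPW} and \cite[Thm.~5.8]{Ha}, and several of our arguments there are condensed from \cite{HPW}. The surface is built in Section \ref{sec:surface}; it is a version of the classical opening of the nodes of a Riemann surface. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:components}, \ref{sec:one} and \ref{sec:two}.

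\section{Relative hyperbolicity and groups acting on surfaces}\label{sec:background}

We write $G_x$ for the stabilizer of $x$. For sets $A_n$, we write $A_n\to x$ if each neighborhood of $x$ contains $A_n$ for all large $n$. An action on a compact metric space $M$ is a \emph{convergence action} if every sequence of distinct elements has a subsequence which, for some $a,b\in M$, tends to $a$ locally uniformly on $M\setminus\{b\}$. A point $x$ is \emph{conical} if there are elements $g_n$ and points $a\neq b$ with $g_nx\to a$ and $g_ny\to b$ for all $y\ne x$. A point $p$ is \emph{parabolic} if $G_p$ is infinite with limit set $\{p\}$, and \emph{bounded} if moreover $G_p$ is cocompact on $M\setminus\{p\}$.

The pair $(G,\PP)$ is \emph{relatively hyperbolic} if $G$ acts properly by isometries on a proper geodesic hyperbolic space $X$, every point of $\partial(G,\PP)=\partial X$ is conical or bounded parabolic, and $\PP$ is the set of stabilizers of parabolic points. Fix $o\in X$ and suppose that $\partial X$ is infinite. The following facts are standard; see \cite{Tu94,Tu98,Bow,Hr}.
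\begin{itemize}
\item[(R1)] Every sequence of distinct elements has a subsequence with $g_no\to a\in\partial X$ and $g_n^{-1}o\to b\in\partial X$. Then $g_n\to a$ locally uniformly on $\partial X\setminus\{b\}$.
\item[(R2)] A finite index subgroup has the same conical points and bounded parabolic points. It acts minimally on $\partial X$ and contains a loxodromic element. The two fixed points of such an element are conical.
\item[(R3)] There are countably many parabolic points, and none is conical. The stabilizer of any other point is finite or virtually cyclic.
\item[(R4)] $G$ acts cocompactly on the pairs of distinct points of $\partial X$.
\item[(R5)] If $G$ is finitely generated, so are the members of $\PP$ \cite[Prop.~2.29]{Os}, and we may take for $X$ the cusped graph of \cite{GrM}. This is a Cayley graph of $G$ in which each peripheral coset spans a connected subgraph, with a horoball attached along each such coset. The horoballs are uniformly quasiconvex, each accumulates only at its parabolic point, and a bounded set meets finitely many of them.
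\end{itemize}
Note that
\begin{equation}\label{eq:parabolic}
\text{if $g_no\to a\in\partial X$, then $g_np\to a$ for every parabolic point $p$.}
\end{equation}
Otherwise, along a subsequence as in (R1), $g_np$ would tend to a point other than $a$. Then $b=p$, and $p$ would be conical.

We also use two classical uniformization theorems. The first is due to Tukia, Gabai and Casson--Jungreis \cite{Tu88,Ga,CJ}, and its last sentence to Beardon and Maskit \cite{BM}.

\begin{theorem}\label{thm:circle}
An orientation preserving convergence action on a circle is, modulo its finite kernel, topologically conjugate to the action of a Fuchsian group on $\partial\mathbb{H}^2$. If every point of the circle is conical or parabolic, this Fuchsian group has finite coarea.
\end{theorem}

A connected surface is \emph{planar} if it embeds in $S^2$ or, equivalently, if all its compact subsets do \cite{Ri}. The next statement combines Maskit's planarity theorem \cite{Ma65} with his existence theorem for function groups \cite{Ma75}; see \cite[Ch.~X]{Ma88} and the account in \cite{BowM}.

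\begin{theorem}[Maskit]\label{thm:maskit}
Let $Q$ act faithfully, properly and cocompactly on a connected oriented planar surface $\Sigma_0$, preserving the orientation. Then there are a geometrically finite Kleinian group $K$, a $K$-invariant component $\Delta$ of its ordinary set, and an orientation preserving homeomorphism $\Sigma_0\to\Delta$ conjugating $Q$ to $K$. If $Q$ is torsion-free, it is a free product of finitely many infinite cyclic groups and fundamental groups of closed orientable surfaces of positive genus.
\end{theorem}

\section{The disks of a Schottky set boundary}\label{sec:schottky}

From now on $\cS=\partial(G,\PP)$ is a topological Schottky set, and $\Omega=S^2\setminus\cS$. Any sequence of disks has a subsequence which is constant or, by (S3), converges to a point. We use this dichotomy repeatedly.

\begin{lemma}\label{lem:circles}
Every homeomorphism of $\cS$ permutes the boundaries of the disks.
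\end{lemma}

\begin{proof}
We show that these are the Jordan curves in $\cS$ that do not separate $\cS$. Any other Jordan curve in $\cS$ has points of $\cS$ on both sides, so it separates. Conversely, let $D$ be a disk, and partition $\cS\setminus\partial D$ into two relatively closed sets. For each disk $D'\ne D$, the set $\partial D'\setminus\partial D$ is connected by (S2), so it lies in one of the two parts. Add $D'$ to that part. By (S3) the enlarged parts are closed in the connected set $S^2\setminus\overline D$, which they partition. So one of them is empty.
\end{proof}

Thus $G$ acts on $\Gamma$. By minimality the circles $\partial D$ have dense union in $\cS$, so $\Omega$ is dense in $S^2$. By (S1) and (S3), each element of $G$ extends disk by disk to a homeomorphism of $S^2$. It therefore preserves the boundary orientations of all the circles or reverses them all. It is enough to prove the three theorems for a finite index subgroup, so \emph{we assume that $G$ preserves these orientations}.

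\begin{lemma}\label{lem:fuchsian}
There are finitely many orbits of disks, and every contact point is parabolic. For each disk $D$, the action of $G_D$ on $\partial D$ is conjugate, modulo a finite kernel, to that of a Fuchsian group of finite coarea. Its cusps are the parabolic points of $G$ on $\partial D$.
\end{lemma}

\begin{proof}
By (R4) there is $\delta>0$ such that every disk has a translate of diameter at least $\delta$. By (S3) there are finitely many orbits.

Let $x\in\partial D$ be conical, with $g_n,a,b$ as in the definition. The diameters of the disks $g_nD$ are bounded below, so after extraction $g_nD=g_1D$ for all $n$. The elements $g_1^{-1}g_n$ show that $x$ is conical for $G_D$. Also $a,b\in g_1\partial D$. If $x$ lay on a second circle $\partial D'$, a further extraction would put $a$ and $b$ on two distinct circles, against (S2). So contact points are parabolic.

If $p\in\partial D$ is parabolic, then $G_p\cap G_D$ has index at most $2$ in $G_p$ by (S2), so $p$ is parabolic for $G_D$. Now apply Theorem \ref{thm:circle}.
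\end{proof}

Choose such a conjugacy $\partial D\to\partial\mathbb H^2$ for one disk in each orbit, and transport it to each other disk of the orbit by an element of $G$. Extend these maps to homeomorphisms $\overline D\to\overline{\mathbb H^2}$. Every disk is now a hyperbolic plane, and each map $g:\partial D\to\partial(gD)$ extends to a unique isometry $D\to gD$. This defines an action of $G$ on $S^2$ by orientation preserving homeomorphisms. For disks $D_n$ and sets $A_n\subset\partial D_n$,
\begin{equation}\label{eq:hull}
\text{if $A_n\to x$, then the convex hulls of $A_n$ in $\overline{D_n}$ converge to $x$.}
\end{equation}
This is clear both when $D_n$ is constant and when $D_n$ converges to a point.

\begin{lemma}\label{lem:convergence}
If $g_n\to a$ locally uniformly on $\cS\setminus\{b\}$, where $a,b\in\cS$, then the same holds on $S^2\setminus\{b\}$. In particular the action on $S^2$ is a convergence action.
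\end{lemma}

\begin{proof}
It suffices to consider points $z_n\in D_n$ with $z_n\to z\ne b$, where $D_n$ is constant or converges to $z$, and to show that $g_nz_n\to a$. By \eqref{eq:hull}, we only need a geodesic of $D_n$ through $z_n$ whose endpoints stay away from $b$. Any geodesic will do, unless $D_n=D$ is constant and $b\in\partial D$. In that case use the upper half-plane model with $b=\infty$. The points $z_n=x_n+iy_n$ are bounded, and we take the endpoints $x_n\pm y_n$.
\end{proof}

\begin{remark}
Every extension to a convergence action on $S^2$ arises from this construction, because a convergence group of the closed disk is conjugate to a Fuchsian group \cite[Thm.~4.4]{MT}. So Theorem \ref{thm:B} will hold for any such extension.
\end{remark}

For a parabolic point $p$, let $B_p$ be the complement in $S^2\setminus\{p\}$ of the disks that have $p$ on their boundary.

\begin{lemma}\label{lem:parabolic}
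For $p$ parabolic, $G_p$ acts properly on $S^2\setminus\{p\}$ and cocompactly on $B_p$. The cusps of $G_D$ are exactly the contact points on $\partial D$.
\end{lemma}

\begin{proof}
For a sequence in $G_p$ we have $a=b=p$ in (R1), so Lemma \ref{lem:convergence} gives properness. Take a compact set in $\cS\setminus\{p\}$ that meets every $G_p$-orbit there, and add to it all the closed disks that meet it and miss $p$. The result is compact by (S3), and its translates cover $B_p$.

Suppose that $p$ lies on exactly one circle $\partial D$. Then $G_p$ is a cusp stabilizer in $G_D$, so it has an infinite cyclic subgroup of finite index. This subgroup acts freely, properly and cocompactly on the closed half-plane $B_p$. The quotient is a compact orientable surface with fundamental group $\Z$, hence an annulus. But the universal cover of an annulus has two boundary lines, and $B_p$ has one. So every cusp is a contact point. The converse is in Lemma \ref{lem:fuchsian}.
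\end{proof}

\section{Opening the contact points}\label{sec:surface}

\begin{theorem}\label{thm:surface}
Let $\Sigma$ be the disjoint union of $\Omega$ and of a copy of $B_p$ for each contact point $p$. Let $\pi:\Sigma\to S^2$ be the identity on $\Omega$ and send $B_p$ to $p$. Then $\Sigma$ can be made into an oriented surface, containing $\Omega$ as an oriented open subset, so that:
\begin{enumerate}
\item $\pi$ is continuous, and if $D$ and $D'$ touch at $p$, then $E_p=D\cup B_p\cup D'$ is an open subset of $\Sigma$ homeomorphic to the plane;
\item the natural action of $G$ on $\Sigma$, for which $\pi$ is equivariant, is a proper and cocompact action by orientation preserving homeomorphisms;
\item on each compact subset of $\Sigma$, the map $\pi$ is a uniform limit of embeddings into $S^2$.
\end{enumerate}
In particular, the components of $\Sigma$ are planar and correspond equivariantly to the components of $\Gamma$.
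\end{theorem}

\begin{proof}
{\bf Step 1. The atlas.---}
By Lemmas \ref{lem:fuchsian} and \ref{lem:parabolic}, $\Omega/G$ is a finite union of finite area orbifolds whose cusps come from the contact points. Small disjoint cusp neighborhoods lift to an invariant family of disjoint closed horodisks $O_{D,p}\subset D$, one for each disk $D$ and contact point $p\in\partial D$. In half-plane coordinates on $D$ with $p=\infty$ and $O_{D,p}=\{y\ge1\}$, set
$$\tau_{D,p}(x+iy)=x+i/y.$$
These coordinates are unique up to a real translation. So $\tau_{D,p}$ is well defined, and $g\,\tau_{D,p}=\tau_{gD,gp}\,g$ for $g\in G$.

As charts of $\Sigma$ we take the identity of $\Omega$ and the bijections
$$\tau_p:E_p\longrightarrow S^2\setminus\{p\},\qquad
\tau_p=\begin{cases}\tau_{D,p}&\text{on }D,\\ \mathrm{id}&\text{on }B_p,\\ \tau_{D',p}&\text{on }D'.\end{cases}$$
Two charts overlap in a union of disks, on which the transition map is a homeomorphism. The group $G$ permutes the charts. Each $\tau_p$ reverses the orientation of both of its disks. We therefore get an invariant orientation by declaring the identity of $\Omega$ positive and every $\tau_p$ negative.

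Since $x+i/y\to p$ as $y\to0$, the map $\pi\circ\tau_p^{-1}$ is continuous, and hence so is $\pi$. Two points of $\Sigma$ either have different images under $\pi$ or lie in a common chart, so $\Sigma$ is Hausdorff. This proves (1).

\medskip
\noindent{\bf Step 2. The action.---}
The closed sets
$$T_D=D\setminus\bigcup_p\operatorname{int}O_{D,p}\qquad\text{and}\qquad T_p=O_{D,p}\cup B_p\cup O_{D',p},$$
which we call \emph{tiles}, form an invariant locally finite cover of $\Sigma$ with finitely many orbits. So for (2) it suffices that the stabilizer of each tile act properly and cocompactly on it. For $T_D$ this holds because $G_D$ has finite coarea. The set $\tau_p(T_p)$ is the union of $B_p$ and of the bands $\{0\le y\le 1\}$ in $\overline D\setminus\{p\}$ and $\overline{D'}\setminus\{p\}$. The cusp stabilizers are cocompact on these bands, so Lemma \ref{lem:parabolic} settles the case of $T_p$.

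\medskip
\noindent{\bf Step 3. Approximation by embeddings.---}
A compact subset of $\Sigma$ lies in a union $W$ of finitely many disks and planes $E_p$. Fix $\varepsilon>0$ and consider one of these planes. By the Schoenflies theorem, a homeomorphism of $S^2$ takes $D$ and $D'$ to tangent round disks. So $p$ has a closed Jordan neighborhood $N_p$ of diameter less than $\varepsilon$ whose boundary meets $D$ and $D'$ in single open arcs $\alpha$ and $\alpha'$. We take the sets $N_p$ pairwise disjoint, and so small that each meets no other disk of $W$.

The arcs $\alpha,\alpha'$ are disjoint properly embedded lines in the plane $E_p$, and $R=W\cap\pi^{-1}(N_p)$ is the closed region between them. Thus $R$ is a band $\R\times[0,1]$. The set $R'=\operatorname{int}N_p\cup\alpha\cup\alpha'\subset S^2$ is also a band. The two bands coincide, as oriented surfaces, near their common boundary $\alpha\cup\alpha'$. Hence the identity of this boundary extends to a homeomorphism $R\to R'$. Replace $\pi$ on $R$ by this homeomorphism, for each $p$. The resulting map $W\to S^2$ is continuous, injective, and within $\varepsilon$ of $\pi$. This proves (3).
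\end{proof}

\section{Components of the incidence graph}\label{sec:components}

The following argument is the classical one for invariant components of a Kleinian group. In \cite{HPW} it is applied to the ordinary set of the blown-up action. We apply it directly to chains of disks.

\begin{proposition}\label{prop:count}
If $\Gamma$ has $k$ components with $2\le k<\infty$, then $k=2$ and both components are trees.
\end{proposition}

\begin{proof}
Let $U_j\subset S^2$ be the union of the disks and contact points of the $j$th component. The sets $U_j$ are disjoint and path connected, and each closed disk $\overline D$ meets only one of them. A finite index subgroup $G'$ preserves every $U_j$, so $\cS\subset\overline{U_j}$ by (R2).

We claim that \emph{a Jordan curve that misses some $U_j$ lies in the closure of a disk}. Indeed, one of its two sides misses $U_j$. Being open, this side misses $\cS$, so it lies in a disk.

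A cycle in one component of $\Gamma$ would give a Jordan curve that runs through several disks and lies in a single $U_i$. This contradicts the claim, so the components are trees.

Now let $g\in G'$ be loxodromic. Its fixed points $a,b$ are conical, so they lie in no $U_j$. For $j=1,2$, join a point of $U_j$ to its image under $g$ by a path in $U_j$. By Lemma \ref{lem:convergence}, the $\langle g\rangle$-translates of this path, together with $a$ and $b$, form a path from $a$ to $b$. It contains an arc $\alpha_j$ from $a$ to $b$. The Jordan curve $\alpha_1\cup\alpha_2$ meets both $U_1$ and $U_2$, so it lies in no closed disk. It meets no other $U_j$, so $k=2$ by the claim.
\end{proof}

\begin{proposition}\label{prop:free}
The stabilizer $G_0$ of a component $\Sigma_0$ of $\Sigma$ has a torsion-free subgroup $H$ of finite index.
\end{proposition}

\begin{proof}
The action of $G_0$ on $\Sigma_0$ is proper and cocompact, so its kernel $N$ is finite. Passing to the centralizer of $N$, we may assume that the kernel is central. By Theorem \ref{thm:maskit}, $G_0/N$ is a finitely generated linear group. By Selberg's lemma we may pass to a finite index subgroup and assume that $G_0/N$ is torsion-free. Then $G_0/N=\pi_1(Z)$, where $Z$ is a finite wedge of circles and closed orientable surfaces of positive genus. Note that $Z$ is aspherical.

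We remove $N$ by the usual cohomological argument. Let $m=|N|$, and let $Z'\to Z$ be the finite cover defined by $\pi_1(Z)\to H_1(Z;\Z/m)$. The group $H^2(Z';N)$ is the sum of the corresponding groups of the closed surfaces in $Z'$. Each of these surfaces covers a surface of $Z$ with degree divisible by $m$. So $H^2(Z;N)\to H^2(Z';N)$ is zero, and the central extension $G_0\to\pi_1(Z)$ splits over $\pi_1(Z')$. Let $H$ be the image of a splitting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Proposition \ref{prop:count} gives the number of components. A component of $\Gamma$ has the same stabilizer as the corresponding component $\Sigma_0$ of $\Sigma$. The subgroup $H$ of Proposition \ref{prop:free} acts freely, properly and cocompactly on the planar surface $\Sigma_0$. It is the deck group of the regular covering $\Sigma_0\to\Sigma_0/H$, whose base is a closed surface.
\end{proof}

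\section{Incidence graphs with one component}\label{sec:one}

In this section $\Gamma$ is connected. Then $\Sigma$ is connected, so $G$ is finitely generated by Theorem \ref{thm:surface}(2). We take $X$ as in (R5), with $o$ the identity element. There is more than one disk, since $\Omega$ is dense. So every circle $\partial D$ carries a contact point, and hence a dense set of them by Lemma \ref{lem:fuchsian}.

The first lemma is a relative of the fact that Floyd's boundary map is injective over conical points \cite{Fl,Ge}.

\begin{lemma}\label{lem:small}
Let $x\in S^2$ be a point that is not parabolic. If $u_n,v_n\in\Sigma$ satisfy $\pi(u_n)\to x$ and $\pi(v_n)\to x$, then there are paths $\gamma_n$ in $\Sigma$ from $u_n$ to $v_n$ with $\pi(\gamma_n)\to x$.
\end{lemma}

\begin{proof}
This is clear for $x\in\Omega$, so let $x\in\cS$. Choose a compact path connected set $Y\subset\Sigma$ with $GY=\Sigma$ and with $Y\cap sY\neq\emptyset$ for each generator $s$. We first show that
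\begin{equation}\label{eq:follow}
\text{if $g_n\to a\in\cS$ in $X\cup\partial X$, then $\pi(g_nY)\to a$.}
\end{equation}
The set $Y$ meets finitely many tiles. Each $Y\cap T_D$ is compact in $D$. Each $\pi(Y\cap T_p)$ lies in the union of $p$ and two sets of the form $\{|\operatorname{Re}z|\le r,\ \operatorname{Im}z\ge1\}$, in the coordinates of Step 1 on $D$ and $D'$. As contact points are dense in each circle, $\pi(Y)$ is covered by finitely many closed ideal polygons, each with finitely many vertices, all of them contact points. By \eqref{eq:parabolic} the images of these vertices under $g_n$ tend to $a$. Now \eqref{eq:follow} follows from \eqref{eq:hull}.

Choose $g_n,h_n\in G$ with $u_n\in g_nY$ and $v_n\in h_nY$. Each set $\pi(gY)$ is compact and misses $x$, so both sequences leave every finite subset of $G$. By \eqref{eq:follow}, their only possible accumulation point in $X\cup\partial X$ is $x$. Hence geodesics $c_n$ of $X$ from $g_n$ to $h_n$ converge to $x$.

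If $A_n$ is a horoball meeting $c_n$, then $A_n\to x$ as well. Indeed, no horoball occurs infinitely often, since $x$ is not parabolic. So the $A_n$ leave every bounded set, and they are uniformly quasiconvex. Replace each excursion of $c_n$ into a horoball by a path in the corresponding coset. We obtain paths $\omega_n$ in the Cayley graph from $g_n$ to $h_n$ with $\omega_n\to x$. The union of the sets $gY$, over the vertices $g$ of $\omega_n$, is path connected and contains $u_n$ and $v_n$. Its image under $\pi$ converges to $x$ by \eqref{eq:follow}.
\end{proof}

\begin{proposition}\label{prop:ends}
If $\beta_n$ are paths in $\Sigma$ that eventually miss each compact set, then $\diam\pi(\beta_n)\to0$.
\end{proposition}

\begin{proof}
Otherwise, after passing to a subsequence and to subpaths, the endpoints of $\pi\circ\beta_n$ converge to distinct points $a$ and $b$. By (R3), some round circle $J$ separating $a$ from $b$ contains no parabolic point. Let $A$ be an open round annulus around $J$ whose closure misses $a$ and $b$.

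By Lemma \ref{lem:small} and the compactness of $J$, for each $\varepsilon>0$ there is $\delta>0$ with the following property. For every $t\in J$, any two points of $\Sigma$ that project within $\delta$ of $t$ are joined by a path that projects within $\varepsilon$ of $t$. Subdivide $J$ finely, approximate the subdivision points by points of the dense set $\Omega$, and join consecutive ones by such paths. For small $\varepsilon$ this gives a loop $\gamma$ in $\Sigma$ such that $\pi\circ\gamma$ is homotopic to $J$ in $A$.

Fix $n$ so large that $\beta_n$ misses $\gamma$ and the endpoints of $\pi\circ\beta_n$ lie in different components of $S^2\setminus\overline A$. By Theorem \ref{thm:surface}(3), there are embeddings $\iota:\gamma\cup\beta_n\to S^2$ arbitrarily close to $\pi$. If $\iota$ is close enough, then $\iota\circ\gamma$ is still homotopic to $J$ in $A$, and $\iota\circ\beta_n$ still joins the two components of $S^2\setminus\overline A$. These two curves must meet, which contradicts the injectivity of $\iota$.
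\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $H<G$ be given by Proposition \ref{prop:free}. The kernel of the action on $\cS$ is finite, so $H$ acts faithfully on $\cS$. Its action on $S^2$ is an orientation preserving convergence action by Lemma \ref{lem:convergence}. By Theorem \ref{thm:maskit}, $H=F*L_1*\dots*L_k$, where $F$ is free of finite rank and each $L_i$ is the group of a closed orientable surface of positive genus.

\medskip
\noindent{\bf Step 1. The surface factors are peripheral.---}
Let $L=L_i$ and $u\in\Sigma$. The orbit map $g\mapsto gu$ extends to a proper equivariant map from a Cayley graph of $L$ to $\Sigma$. As $L$ is one-ended, any two sequences tending to infinity in $L$ are joined by paths that eventually miss each compact set. By Proposition \ref{prop:ends}, $\pi(gu)$ therefore has a single limit $p$ as $g\to\infty$ in $L$.

This point is fixed by $L$. It lies in $\cS$, because points of $\Omega$ have finite stabilizers, and it is parabolic by (R3). By Lemma \ref{lem:parabolic}, $G_p$ acts properly on the plane $S^2\setminus\{p\}$. The quotient of this plane by $L$ is a surface whose fundamental group is not free, so it is compact. Hence $L$ has finite index in $G_p\in\PP$.

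\medskip
\noindent{\bf Step 2. The covering map.---}
Use Theorem \ref{thm:maskit} to identify $\Sigma$ with an invariant component $\Delta\subset\Chat$ of a geometrically finite Kleinian group $K$. Let $\rho:K\to H$ be the resulting isomorphism. We extend $\pi:\Delta\to S^2$ to $\Chat$.

Exhaust $\Delta$ by compact connected subsurfaces $Y_1\subset Y_2\subset\cdots$. Each component $V$ of $\Chat\setminus Y_n$ is a Jordan domain, and $\Delta$ contains a collar of $\partial V$. Since $\Delta$ is path connected, so is $V\cap\Delta$. By Proposition \ref{prop:ends}, the diameters of the sets $\pi(V\cap\Delta)$ tend to $0$ as $n\to\infty$, uniformly in $V$. For $z\notin\Delta$, let $V_n(z)$ be the component of $\Chat\setminus Y_n$ containing $z$, and define $\phi(z)$ by
$$\{\phi(z)\}=\bigcap_n\overline{\pi(V_n(z)\cap\Delta)}.$$
Set $\phi=\pi$ on $\Delta$. Then $\phi(V)\subset\overline{\pi(V\cap\Delta)}$ for every $V$ as above, so $\phi$ is continuous.

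The identity $\phi\circ k=\rho(k)\circ\phi$ holds on $\Delta$, hence on $\overline\Delta$. Both sides are constant on each component of $\Chat\setminus\Delta$, and each such component meets $\overline\Delta$. So the identity holds everywhere.

Finally, for $z\notin\Delta$ the point $\phi(z)$ is a limit of points $\pi(u_n)$, with $u_n$ leaving every compact subset of $\Sigma$. Such a limit is not in $\Omega$. So $\phi$ restricts to an orientation preserving homeomorphism $\phi^{-1}(\Omega)\to\Omega$, and $\phi$ has degree $1$.
\end{proof}

\section{Incidence graphs with two components}\label{sec:two}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\Sigma_0$ be one of the two components of $\Sigma$. The corresponding component of $\Gamma$ is a tree by Proposition \ref{prop:count}. So $\Sigma_0$ is obtained from a disk by adding the open planes $E_p$ one at a time, each meeting the previous union in a single disk. By van Kampen's theorem, $\Sigma_0$ is simply connected. The group $H$ of Proposition \ref{prop:free} is thus the fundamental group of the closed surface $\Sigma_0/H$. It has finite index in the stabilizer of $\Sigma_0$, which has index at most $2$ in $G$.
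\end{proof}

\end{document}
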